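\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremnn}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Si}{\mathfrak{S}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\gl}{\mathfrak{gl}_n}
\newcommand{\St}{\mathrm{St}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Kb}{\overline{K}}

\begin{document}

\title[Universal classes via the Steinberg module]{Universal classes for algebraic groups via the Steinberg module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Touz\'e's universal classes exist. We construct divided powers of a single extension class between strict polynomial functors of one variable, and we carry them to $GL_n$ by an exact functor made from the Steinberg module. The proof needs no bifunctors, spectral sequences or formality results.
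\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\Bbbk$ of characteristic $p>0$. We regard $GL_n$ as a group scheme over $\Bbbk$, and all modules and cohomology groups are rational \cite[I.4]{Jantzen}. Van der Kallen \cite{VdKGross} proposed to prove cohomological finite generation by means of certain `universal classes' in the cohomology of $GL_n$. Touz\'e constructed suitable classes in \cite{TouzeUniv}, and this led to the following result.

\begin{theoremnn}[{\cite{TVdK}}]
If a reductive group $G$ over $\Bbbk$ acts rationally by automorphisms on a finitely generated commutative $\Bbbk$-algebra $A$, then $H^*(G,A)$ is a finitely generated algebra.
\end{theoremnn}

Our aim is a simpler construction of these classes. Write $\gl^{(1)}$ for the Frobenius twist of the adjoint representation, and $\Gamma^d(W)=(W^{\otimes d})^{\Si_d}$ for the $d$-th divided power of a vector space $W$. Let $\Delta:\Gamma^d\to\otimes^d$ and $\Delta_{a,b}:\Gamma^{a+b}\to\Gamma^a\otimes\Gamma^b$ be the inclusions. We prove the following statement in section \ref{sec-proof}.

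\begin{theorem}\label{thm-univ}
For every field $\Bbbk$ of characteristic $p>0$ and every $n\ge p$, there exist classes $c[d]\in H^{2d}(GL_n,\Gamma^d(\gl^{(1)}))$, $d\ge1$, with the following properties.
\begin{enumerate}
\item $c[1]\ne0$.
\item $\Delta_*c[d]=c[1]^{\cup d}$ for all $d\ge1$.
\item $(\Delta_{a,b})_*c[a+b]=c[a]\cup c[b]$ for all $a,b\ge1$.
\end{enumerate}
\end{theorem}

Assertions (1) and (2) are Touz\'e's theorem, as stated in \cite[Thm 1]{TouzeNew}. The finer relations (3), which van der Kallen obtained for $n=2$ in \cite[Thm 4.4]{VdKGross}, cost us only a few more lines.

Touz\'e gave two proofs, both in the category of strict polynomial bifunctors. The first \cite{TouzeUniv} finds cocycles in explicit resolutions. It requires twist compatible coresolutions of $\Gamma^d$ and a comparison between tensor products of complexes and of $p$-complexes. The second \cite{TouzeNew}, also discussed in \cite{VdKLectures}, deduces the classes from the collapse of the twisting spectral sequence. The collapse in turn requires Cha{\l}upnik's derived adjoint of the Frobenius twist \cite{Chal}, a formality theorem, and twist injectivity.

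Here we work in the category $\PP$ of functors of one variable. Let $I^{(1)}$ be the Frobenius twist functor and let $e$ generate $\Ext^2_\PP(I^{(1)},I^{(1)})$. A parity argument lifts $e^{\otimes d}$ to a self-extension $e_d$ of $\Gamma^d\circ I^{(1)}$. One would like to evaluate $e_d$ on $\gl$ and apply the result to the $d$-th tensor power of the identity matrix, but this gives zero (remark \ref{rk-naive}). The next theorem provides a modified evaluation which does work. Its notation is explained in section \ref{sec-recollections}.

\begin{theorem}\label{thm-eval}
Let $\Bbbk=\Fp$ and $V=\Bbbk^n$, so that $\gl^{(1)}=V^{\vee(1)}\otimes V^{(1)}$. For all $d$ and all $F,F'\in\PP_d$ there is a graded linear map
$$\theta:\Ext^*_\PP(F^{(1)},F'^{(1)})\to\Ext^*_{GL_n}\big(F(\gl^{(1)}),F'(\gl^{(1)})\big),$$
and these maps have the following properties.
\begin{enumerate}
\item[(a)] In degree zero, $\theta$ is evaluation on $\gl$.
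\item[(b)] They preserve Yoneda products and tensor products.
\item[(c)] If $F=F'=I$, then $\theta(\xi)=1_{V^{\vee(1)}}\otimes\xi(V)$.
\end{enumerate}
\end{theorem}

To define $\theta$, we let two copies of $GL_n$ act on $V^\vee\otimes V$, apply the Frobenius contraction for the first copy only, and restrict to the diagonal. This use of the contraction, and of its compatibility with products, is the new point of the paper.

The ingredients themselves are known. Like both earlier proofs, we use Troesch's resolution \cite{Troesch}; we include a short proof of the case we need. The parity argument is that of \cite[Section 4]{TouzeTroesch}, and the groups containing the $e_d$ were computed in \cite{FFSS}. We use the Frobenius contraction in the form due to Donkin \cite[Thm 2.1]{GK}, which rests on the properties of the Steinberg module that also give twist injectivity \cite[II.10]{Jantzen}. The idea of accepting an extra twist on a parameter and removing it afterwards is present in \cite{TouzeNew}. Finally, our intermediate classes for $GL_n\times GL_n$ are analogues of the classes in the proof of \cite[Prop.\ 3.3]{Chal}, which Cha{\l}upnik derives \emph{from} the universal classes.

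\section{Functors and representations}\label{sec-recollections}

This section lists the standard facts that we use. The modules in theorem \ref{thm-univ} are defined over $\Fp$, and the Hochschild complex commutes with field extensions. So we assume from now on that $\Bbbk=\Fp$. We put $G=GL_n$ and $V=\Bbbk^n$, and we write $^\vee$ for linear duality.

\subsection{Products of extensions}
We represent $\Ext$ classes by Yoneda extensions, and $\circ$ denotes the Yoneda product. Morphisms are classes of degree zero. An exact functor acts on $\Ext$ groups and preserves $\circ$.

Tensoring an extension with an object $Y$ gives classes $\xi\otimes1_Y$ and $1_Y\otimes\xi$, and the tensor product of two classes is
\begin{equation}\label{eq-tensor}
\xi\otimes\eta=(\xi\otimes1)\circ(1\otimes\eta).
\end{equation}
For classes of even degree the usual rules hold without signs:
$$(\xi\otimes\eta)\circ(\xi'\otimes\eta')=(\xi\circ\xi')\otimes(\eta\circ\eta'),\qquad
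\tau\circ(\xi\otimes\eta)=(\eta\otimes\xi)\circ\tau,$$
where $\tau$ exchanges the two factors. The cup product on $H^*(G,-)=\Ext^*_G(\Bbbk,-)$ is a special case of the tensor product.

\subsection{Functors}
Let $\PP_d$ be the category of homogeneous strict polynomial functors of degree $d$ \cite[Section 2]{FS}. It contains $\otimes^d$, $\Gamma^d$ and the symmetric power $S^d$. We write $I$ for the identity functor and $F^{(1)}=F\circ I^{(1)}\in\PP_{pd}$ for the twist of $F\in\PP_d$. Twisting is exact and commutes with tensor products. We use the same symbol for a morphism, its twist and its values.

Let $W$ be a finite dimensional module over an affine group scheme $H$. Then $F\mapsto F(W)$ is an exact functor to $H$-modules which commutes with tensor products. Hence $\xi\in\Ext^*_\PP(F,F')$ has a value $\xi(W)\in\Ext^*_H(F(W),F'(W))$. An $H$-linear map $u:W\to W'$ induces a morphism between the evaluated extensions, so that
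\begin{equation}\label{eq-natural}
\xi(W')\circ F(u)=F'(u)\circ\xi(W).
\end{equation}
We need three results of Friedlander and Suslin.
\begin{enumerate}
\item[(F1)] For $\mu=(\mu_1,\dots,\mu_m)$ of sum $d$, the functor $S^\mu=S^{\mu_1}\otimes\dots\otimes S^{\mu_m}$ is injective in $\PP_d$, and $\Hom_\PP(F,S^\mu)$ is dual to the $\mu$-weight space of $F(\Bbbk^m)$ \cite[Thm 2.10, Cor.\ 2.12]{FS}.
\item[(F2)] The duality $F^\sharp(W)=F(W^\vee)^\vee$ is an anti-equivalence of $\PP_d$. It commutes with twisting and exchanges $S^d$ and $\Gamma^d$ \cite[Section 2]{FS}.
\item[(F3)] If $F,F'\in\PP_d$ and $n\ge d$, then $\xi\mapsto\xi(V)$ is an isomorphism $\Ext^*_\PP(F,F')\simeq\Ext^*_G(F(V),F'(V))$ \cite[Cor.\ 3.13]{FS}.
\end{enumerate}
In particular, (F1) and (F3) for $d=1$ give
\begin{equation}\label{eq-standard}
\Ext^*_G(V^\vee,V^\vee)\simeq\Ext^*_G(V,V)=\Bbbk,\quad\text{in degree zero.}
\end{equation}

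\subsection{The Steinberg module}\label{subsec-St}
Let $G_1$ be the kernel of the Frobenius morphism $G\to G$. This morphism identifies $G/G_1$ with $G$, and the twist $W^{(1)}$ of a $G$-module is the pullback of $W$ along it \cite[I.9]{Jantzen}.

Let $\St$ be the simple $G$-module of highest weight $(p-1)(n-1,\dots,1,0)$. Over the Frobenius kernel of $SL_n$ it is absolutely simple and projective \cite[II.3.18, II.10.2]{Jantzen}. The quotient of $G_1$ by that kernel is the diagonalizable group $\mu_p$, so the same holds over $G_1$. Therefore the $G$-module $P=\End_\Bbbk(\St)$ has two properties.
\begin{enumerate}
\item[(S1)] $P^{G_1}=\Bbbk\cdot\id$.
\item[(S2)] The functor $X\mapsto(P\otimes X)^{G_1}=\Hom_{G_1}(\St,\St\otimes X)$ is exact on $G_1$-modules.
\end{enumerate}

\section{Extensions between twisted functors}\label{sec-twisted}

We proceed in three steps. In section \ref{subsec-parity} we show that $\Ext^*_\PP(\Gamma^{d(1)},F^{(1)})$ vanishes in odd degrees. In section \ref{subsec-divided} we deduce the existence of the classes $e_d$. In section \ref{subsec-contraction}, which is independent of the first two steps, we prove theorem \ref{thm-eval}.

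\subsection{Step 1: parity}\label{subsec-parity}
Let $R=\Bbbk[\delta]/(\delta^p)$, with $\delta$ acting on tensor products by the Leibniz rule. Since $R$ is a local Hopf algebra, direct summands of free modules are free, and so is the tensor product of a free module with any module.

Let $U$ be the free module with vector space basis $x_0,\dots,x_{p-1}$, where $\delta x_i=x_{i+1}$ and $\delta x_{p-1}=0$. Give $x_i$ \emph{height} $i$. The functor $C(W)=S^{pd}(W\otimes U)$ is graded by height, with components
$$C^j=\bigoplus S^{\mu_0}\otimes\dots\otimes S^{\mu_{p-1}},\qquad\text{summed over }\textstyle\sum\mu_i=pd,\ \sum i\mu_i=j.$$
The action of $\delta$ gives morphisms $C^j\to C^{j+1}$ in $\PP_{pd}$. The $p$-th power map $w\mapsto(w\otimes x_0)^p$ embeds $S^{d(1)}$ in $C^0$, and $\delta$ vanishes on the image.

\begin{lemma}[Troesch \cite{Troesch}]\label{lm-Troesch}
The sequence
$$0\to S^{d(1)}\to C^0\xrightarrow{\delta}C^1\xrightarrow{\delta^{p-1}}C^p\xrightarrow{\delta}C^{p+1}\xrightarrow{\delta^{p-1}}C^{2p}\to\cdots$$
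is an injective resolution of $S^{d(1)}$.
\end{lemma}

\begin{proof}
The $C^j$ are injective by (F1). On a free $R$-module we have $\ker\delta=\operatorname{im}\delta^{p-1}$ and $\ker\delta^{p-1}=\operatorname{im}\delta$. So it is enough to show that $C(W)/S^d(W^{(1)})$ is free for every $W$. We argue in the spirit of \cite{AF}.

For a finite dimensional $R$-module $M$, let $b(M)$ be the number of Jordan blocks of $\delta$ of size less than $p$. The kernel of $R\to R/(\delta^i)$ is a block of size $p-i$. Hence, by Schanuel's lemma, $b(M')=b(M)$ whenever $0\to M'\to L\to M\to0$ is exact with $L$ free.

For $m\ge1$, the Koszul complex
$$0\to\Lambda^pU\otimes S^{m-p}U\to\dots\to\Lambda^1U\otimes S^{m-1}U\to S^mU\to0$$
is an exact sequence of $R$-modules (negative symmetric powers are zero). For $0<i<p$, the module $\Lambda^iU$ is a summand of $U^{\otimes i}$, so $\Lambda^iU\otimes S^{m-i}U$ is free. As $\Lambda^pU$ is the trivial module $\Bbbk$, we get $b(S^mU)=b(S^{m-p}U)$. Thus $b(S^mU)$ is $1$ if $p$ divides $m$, and $0$ otherwise.

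If $p$ divides $m$, then $S^mU$ is the direct sum of two submodules: the line $\Bbbk x_0^m$ and the part of positive height. The line accounts for the only non-free block. So $S^*U$ is the direct sum of $\Bbbk[x_0^p]$ and a free module.

A basis of $W$ now identifies $S^*(W\otimes U)$ with $(S^*U)^{\otimes\dim W}$. This is the direct sum of $\Bbbk[x_0^p]^{\otimes\dim W}=S^*(W^{(1)})$ and a free module. Taking the part of polynomial degree $pd$ finishes the proof.
\end{proof}

\begin{proposition}[Step 1]\label{prop-parity}
If $F\in\PP_d$ and $i$ is odd, then $\Ext^i_\PP(\Gamma^{d(1)},F^{(1)})=0$. Moreover, $\Ext^2_\PP(I^{(1)},I^{(1)})$ has dimension one.
\end{proposition}

\begin{proof}
All the weights of $F^{(1)}(\Bbbk^p)$ are divisible by $p$. By (F1), $\Hom_\PP(F^{(1)},C^j)$ is therefore zero unless $p$ divides $j$. The terms of odd degree in the resolution of lemma \ref{lm-Troesch} have height congruent to $1$ modulo $p$. Hence $\Ext^*_\PP(F^{(1)},S^{d(1)})$ vanishes in odd degrees for all $F$, and (F2) gives the first assertion.

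For $d=1$, the same argument gives $\Ext^2_\PP(I^{(1)},I^{(1)})=\Hom_\PP(I^{(1)},C^p)$. The weights of $I^{(1)}(\Bbbk^p)$ have multiplicity one, and exactly one of them, namely $(0,p,0,\dots,0)$, indexes a summand of $C^p$.
\end{proof}

\subsection{Step 2: divided powers}\label{subsec-divided}
We fix a nonzero class $e\in\Ext^2_\PP(I^{(1)},I^{(1)})$.

\begin{proposition}[Step 2]\label{prop-divided}
For each $d\ge1$ there is a unique class $e_d\in\Ext^{2d}_\PP(\Gamma^{d(1)},\Gamma^{d(1)})$ such that
$$\Delta\circ e_d=e^{\otimes d}\circ\Delta.$$
These classes satisfy $e_1=e$ and $\Delta_{a,b}\circ e_{a+b}=(e_a\otimes e_b)\circ\Delta_{a,b}$.
\end{proposition}

\begin{proof}
By proposition \ref{prop-parity} and the long exact sequence, the functor $E(F)=\Ext^{2d}_\PP(\Gamma^{d(1)},F^{(1)})$ is exact on $\PP_d$. Apply it to the exact sequence
$$0\to\Gamma^d\xrightarrow{\Delta}\otimes^d\xrightarrow{(\sigma-1)_\sigma}\bigoplus_{\sigma\in\Si_d}\otimes^d.$$
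We find that $\Delta$ identifies $E(\Gamma^d)$ with $E(\otimes^d)^{\Si_d}$. The class $e^{\otimes d}\circ\Delta\in E(\otimes^d)$ is invariant: since $e$ has even degree,
$$\sigma\circ e^{\otimes d}\circ\Delta=e^{\otimes d}\circ\sigma\circ\Delta=e^{\otimes d}\circ\Delta.$$
This proves that $e_d$ exists and is unique.

For $d=a+b$, both sides of the last relation of the proposition lie in $E(\Gamma^a\otimes\Gamma^b)$. The injection $E(\Gamma^a\otimes\Gamma^b)\to E(\otimes^d)$ sends both to $e^{\otimes d}\circ\Delta$, so they are equal.
\end{proof}

\subsection{Step 3: contraction in one variable}\label{subsec-contraction}
Put
$$K=G\times G,\qquad N=G_1\times1,\qquad\Kb=K/N.$$
A $\Kb$-module is the same thing as a $K$-module on which $N$ acts trivially, although $\Ext_K$ and $\Ext_{\Kb}$ differ. We view $1\times G$ as a subgroup of both $K$ and $\Kb$.

Let $K$ act on $P=\End_\Bbbk(\St)$ through its first factor, and set
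$$\Phi(Z)=(P\otimes Z)^N.$$
By (S2), $\Phi$ is an exact functor from $K$-modules to $\Kb$-modules. By (S1), the map $x\mapsto\id\otimes x$ identifies every $\Kb$-module $X$ with $\Phi(X)$. So for $\Kb$-modules $X$ and $X'$ we obtain a map
$$\Phi:\Ext^*_K(X,X')\to\Ext^*_{\Kb}(X,X').$$

\begin{lemma}\label{lm-contraction}
These maps are the identity in degree zero, and they preserve Yoneda products and tensor products. Moreover, $\xi$ and $\Phi(\xi)$ have the same restriction to $1\times G$.
\end{lemma}

\begin{proof}
The identification $\Phi(X)=X$ is natural and $\Phi$ is exact. This gives the claims about degree zero and Yoneda products.

Let $Y$ be a $\Kb$-module. Since $N$ acts trivially on $Y$, we have $\Phi(Z\otimes Y)=\Phi(Z)\otimes Y$, naturally in the $K$-module $Z$. Applying this to the terms of an extension representing $\xi$ gives $\Phi(\xi\otimes1_Y)=\Phi(\xi)\otimes1_Y$. In the same way, $\Phi(1_Y\otimes\eta)=1_Y\otimes\Phi(\eta)$. By \eqref{eq-tensor}, it follows that $\Phi(\xi\otimes\eta)=\Phi(\xi)\otimes\Phi(\eta)$.

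Finally, choose a linear form $\lambda$ on $P$ with $\lambda(\id)=1$. The group $1\times G$ acts trivially on $P$, so $\lambda\otimes1:\Phi(Z)\to Z$ is a natural map of $(1\times G)$-modules. It is the identity when $Z$ is a $\Kb$-module. Hence it defines a morphism from an extension representing $\Phi(\xi)$ to one representing $\xi$, which is $(1\times G)$-linear and is the identity at both ends.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-eval}]
Let $W=V^\vee\boxtimes V$ be the $K$-module on which the first factor acts through $V^\vee$ and the second through $V$. Then $N$ acts trivially on $W^{(1)}$, hence on $F^{(1)}(W)=F(W^{(1)})$. Let $\kappa:G\to K\to\Kb$ be the diagonal followed by the quotient map. The pullback of $F(W^{(1)})$ along $\kappa$ is $F(\gl^{(1)})$. We define
$$\theta(\xi)=\kappa^*\,\Phi\big(\xi(W)\big).$$
Evaluation on $W$ and pullback along $\kappa$ preserve both products, so (a) and (b) follow from lemma \ref{lm-contraction}.

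To prove (c), let $\xi\in\Ext^*_\PP(I^{(1)},I^{(1)})$. The Frobenius morphism of the first factor identifies $\Kb$ with $G\times G$, and the $\Kb$-module $W^{(1)}$ with $V^\vee\boxtimes V^{(1)}$. The K\"unneth formula and \eqref{eq-standard} give
$$\Ext^*_{\Kb}(W^{(1)},W^{(1)})\simeq\Ext^*_G(V^\vee,V^\vee)\otimes\Ext^*_G(V^{(1)},V^{(1)})\simeq\Ext^*_G(V^{(1)},V^{(1)}).$$
So $\Phi(\xi(W))=1\boxtimes\eta$ for some $\eta\in\Ext^*_G(V^{(1)},V^{(1)})$, and $\theta(\xi)=1_{V^{\vee(1)}}\otimes\eta$.

It remains to identify $\eta$. Over $1\times G$, the module $W$ is $V^{\oplus n}$, and the last assertion of lemma \ref{lm-contraction} reads $\eta^{\oplus n}=\xi(V^{\oplus n})$. Let $u:V\to V^{\oplus n}$ and $q:V^{\oplus n}\to V$ be the first inclusion and the first projection. By \eqref{eq-natural},
\[\eta=q^{(1)}\circ\xi(V^{\oplus n})\circ u^{(1)}=q^{(1)}\circ u^{(1)}\circ\xi(V)=\xi(V).\qedhere\]
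\end{proof}

\section{Proof of theorem \ref{thm-univ}}\label{sec-proof}

Let $\iota:\Bbbk\to\gl^{(1)}$ be the $G$-linear map given by the identity matrix. Its $d$-th tensor power takes values in the symmetric tensors, so it defines a map $\iota_d:\Bbbk\to\Gamma^d(\gl^{(1)})$. We have $\Delta\circ\iota_d=\iota^{\otimes d}$ and $\Delta_{a,b}\circ\iota_{a+b}=\iota_a\otimes\iota_b$. We set
$$c[d]=\theta(e_d)\circ\iota_d\ \in\ H^{2d}\big(G,\Gamma^d(\gl^{(1)})\big).$$

\begin{proof}[Proof of (1)]
By theorem \ref{thm-eval}(c), $c[1]=(1_{V^{\vee(1)}}\otimes e(V))\circ\iota$. This is the image of $e(V)$ under the adjunction isomorphism
$$\Ext^2_G(V^{(1)},V^{(1)})\simeq H^2(G,V^{\vee(1)}\otimes V^{(1)}).$$
Since $e\ne0$ and $n\ge p$, (F3) shows that $e(V)\ne0$.
\end{proof}

\begin{proof}[Proof of (2) and (3)]
Apply $\theta$ to the relation $\Delta\circ e_d=e^{\otimes d}\circ\Delta$ of proposition \ref{prop-divided}. By theorem \ref{thm-eval}(a) and (b), we get $\Delta\circ\theta(e_d)=\theta(e)^{\otimes d}\circ\Delta$. Hence
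$$\Delta_*c[d]=\theta(e)^{\otimes d}\circ\Delta\circ\iota_d=\theta(e)^{\otimes d}\circ\iota^{\otimes d}=(\theta(e)\circ\iota)^{\otimes d}=c[1]^{\cup d}.$$
In the same way, the last relation of proposition \ref{prop-divided} gives
\[(\Delta_{a,b})_*c[a+b]=\big(\theta(e_a)\otimes\theta(e_b)\big)\circ(\iota_a\otimes\iota_b)=c[a]\cup c[b].\qedhere\]
\end{proof}

\begin{remark}\label{rk-naive}
Plain evaluation on $\gl$ also has properties (a) and (b), but it fails (c). Indeed, \eqref{eq-natural} gives $e_d(\gl)\circ\iota_d=\iota_d\circ e_d(\Bbbk)$. This is zero, because $e_d(\Bbbk)$ is represented by an exact sequence of trivial modules. For $d=1$, the contributions of $V^\vee$ and $V$ cancel each other, and the role of $\Phi$ is to discard the first one.
\end{remark}

\begin{remark}
We have neither used nor reproved the collapse of the twisting spectral sequence \cite[Thm 2]{TouzeNew}. Cha{\l}upnik \cite{Chal} and Touz\'e \cite[Section 5]{TouzeSurvey} show how to deduce such untwisting theorems from the existence of the universal classes, so the present construction can serve as the input to their arguments.
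\end{remark}

\end{document}
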